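\documentclass[fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{note}{Remark}

\title{Maximality of the hyperplanes of the Lie geometry
$A_{n,\{1,n\}}(\FF)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pasini's theorem that the geometric hyperplanes of
the point-hyperplane flag geometry of $\PG(n,\FF)$ are maximal subspaces. Two
flags outside a hyperplane are joined directly, by a path of length at most
$5$ which avoids the hyperplane. The path is found by comparing six lines with
five. The theorem was stated for all $n\geq 2$ and all fields $\FF$, but it is
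false for $\PG(2,2)$, as we show by an example. Our proof covers all the other
cases at once.
\end{abstract}

\section{Statement of results}

\subsection{The geometry $A_{n,\{1,n\}}(\FF)$}

Let $\FF$ be a field and $n\geq 2$. By a {\em flag} we mean a pair $(p,A)$
consisting of a hyperplane $A$ of $\PG(n,\FF)$ and a point $p\in A$. The flags
are the points of the geometry $\Gamma = A_{n,\{1,n\}}(\FF)$. Its lines are of
two kinds, dual to each other:
\[
\{(x,A)\mid x\in m\} \qquad\mbox{and}\qquad \{(p,X)\mid X\supset L\}.
\]
Here $m$ is a line in the hyperplane $A$, and $L$ is a subspace of codimension
$2$ through the point $p$. Thus collinear flags are those which share their
point or their hyperplane. Paths are taken in the collinearity graph of
$\Gamma$.

\subsection{Generalities on subspaces and hyperplanes}

A set of flags is a {\em subspace} of $\Gamma$ if it contains each line of
$\Gamma$ on which it has two flags. A subspace is {\em maximal} if it is
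maximal among the proper subspaces. A ({\em geometric}) {\em hyperplane} of
$\Gamma$ is a proper subspace which meets all lines of $\Gamma$. We need the
following half of a standard criterion (Shult \cite[Lemma 4.1.1]{S}).

\begin{prop}\label{conn}
A hyperplane $\cH$ of $\Gamma$ with connected complement is a maximal
subspace.
\end{prop}
{\bf Proof.} Let $\cS$ be a subspace properly containing $\cH$. A line through
a flag of $\cS\setminus\cH$ has a second flag in $\cH$, so it lies in $\cS$.
Following paths outside $\cH$, we see that $\cS$ contains every flag.
\hfill $\Box$

\subsection{Hyperplanes are maximal subspaces, except over $\PG(2,2)$}

Pasini \cite[Theorem 1.5]{P} states that every hyperplane of $\Gamma$ is a
maximal subspace. In Section \ref{proof} we shall prove this in the following
form.

\begin{theo}\label{main}
Let $(n,|\FF|)\neq(2,2)$ and let $\cH$ be a hyperplane of
$A_{n,\{1,n\}}(\FF)$. Any two flags outside $\cH$ are joined by a path of
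length at most $5$ disjoint from $\cH$. In particular, $\cH$ is a maximal
subspace.
\end{theo}

The case $(n,|\FF|)=(2,2)$ is not excluded in \cite{P}, nor where the result
is quoted in \cite{P2}. (We refer throughout to the arXiv versions of these
papers.) However, it must be excluded, as we shall see in Section \ref{fano}.

\begin{prop}\label{exception}
The geometry $A_{2,\{1,2\}}(\FF_2)$ has a hyperplane which is properly
contained in another hyperplane.
\end{prop}

The proof in \cite[Section 4]{P}, the only earlier one known to us, goes
through the {\em singular} hyperplanes, each of which consists of the flags at
distance at most $2$ from a given flag. These are first shown to be maximal.
Next, given hyperplanes $\cH_1\subsetneq\cH_2$, an analysis of polar pairs,
special pairs and a residual set of flags shows that $\cH_2$ is the singular
hyperplane of every flag of $\cH_2\setminus\cH_1$. This is impossible, since a
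singular hyperplane determines its flag.

Our proof treats an arbitrary hyperplane from the start and needs none of
these steps. Two of its ingredients come from \cite{P}. The subspaces $L_A$
and $\ell_p$ of Lemma \ref{local} occur in the proof of Theorem 1.5 there.
Passing through a common point of two hyperplanes, or a common hyperplane of
two points, is how singular hyperplanes are handled in \cite[Lemma 1.4]{P}.
The new step is the pigeonhole argument, which makes such a passage available
for every hyperplane.

\begin{note}
\em
The argument of \cite{P} tacitly assumes $n\geq 3$. Near its end, a subspace
of the projective space $\{(x,B)\mid x\in B\}$ is found to contain the
complement of a line and one point of that line, and is concluded to be the
whole space. For $n=2$ that complement is empty. So Theorem \ref{main} also
supplies a proof for the planes $\PG(2,\FF)$ with $|\FF|>2$. For $n=2$ the
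geometry $\Gamma$ is a non-thick generalized hexagon; see Brouwer \cite{B} for
related work on hyperplane complements in finite generalized polygons.
\end{note}

\paragraph{Organization of the paper.} Section \ref{prel} records two
elementary facts. Theorem \ref{main} is proved in Section \ref{proof} and
Proposition \ref{exception} in Section \ref{fano}. The proofs use no result
from the references.

\section{Preliminaries}\label{prel}

We regard a point as a projective space of dimension $0$, with the empty set
as its only proper subspace.

\begin{lemma}\label{union}
A non-empty projective space is not the union of two proper subspaces.
\end{lemma}
{\bf Proof.} If it were the union of proper subspaces $U$ and $W$, there would
be points $u\in U\setminus W$ and $w\in W\setminus U$. A third point of the
line $\langle u,w\rangle$ lies in neither subspace. \hfill $\Box$

\begin{lemma}\label{local}
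Let $\cH$ be a hyperplane of $\Gamma$ and $(p,A)$ a flag outside $\cH$. There
are a hyperplane $L_A$ of $A$ and a line $\ell_p$ through $p$ such that, for
all flags $(x,A)$ and $(p,X)$,
\[
(x,A)\in\cH \iff x\in L_A, \qquad\quad (p,X)\in\cH \iff X\supseteq\ell_p.
\]
\end{lemma}
{\bf Proof.} The set $L_A:=\{x\in A\mid (x,A)\in\cH\}$ is a subspace of $A$
which meets every line of $A$ and misses $p$. So it is a hyperplane of $A$.
The claim about $\ell_p$ is the same statement in the dual projective space.
\hfill $\Box$

\section{Proof of Theorem \ref{main}}\label{proof}

Let $(p,A)$ and $(r,B)$ be flags outside $\cH$. We may assume that $A\neq B$.
Then $A\cap B$, $L_A$ and $L_B$ all have dimension $n-2\geq 0$. If $A\cap B$
differs from both $L_A$ and $L_B$, then by Lemma \ref{union} it has a point
$c\notin L_A\cup L_B$, and the path $(p,A),(c,A),(c,B),(r,B)$ avoids $\cH$.
By symmetry, we may therefore assume that $L_B=A\cap B$.

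Choose distinct points
\[
a_1,a_2\in A\setminus(B\cup L_A), \qquad\quad b_1,b_2,b_3\in B\setminus A.
\]
This is possible because $(n,|\FF|)\neq(2,2)$. Indeed, if $|\FF|=q$ is finite,
the first set has at least $q^{n-2}(q-1)\geq 2$ points and the second has
$q^{n-1}\geq 3$; otherwise both are infinite. The flags $(a_i,A)$ and
$(b_j,B)$ lie outside $\cH$, so Lemma \ref{local} provides lines
$\ell_{a_1},\ell_{a_2},\ell_{b_1},\ell_{b_2},\ell_{b_3}$.

The six lines $\langle a_i,b_j\rangle$ are distinct, since
$\langle a_i,b_j\rangle$ meets $A$ only in $a_i$ and $B$ only in $b_j$. Hence
one of them, say $m=\langle a,b\rangle$ with $a=a_i$ and $b=b_j$, is not among
the five lines just listed. The hyperplanes containing $m$ form a projective
space of dimension $n-2$. As $m\neq\ell_a,\ell_b$, those containing $\ell_a$
and those containing $\ell_b$ form two proper subspaces of it. By Lemma
\ref{union}, some hyperplane $X\supseteq m$ contains neither $\ell_a$ nor
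$\ell_b$. Then
\[
(p,A),\ (a,A),\ (a,X),\ (b,X),\ (b,B),\ (r,B)
\]
is, after deleting any repetitions, a path of length at most $5$ which avoids
$\cH$. Proposition \ref{conn} now shows that $\cH$ is maximal. \hfill $\Box$

\begin{note}
\em
Commutativity of $\FF$ has not been used. Hence Theorem \ref{main} also holds
when $\FF$ is a division ring.
\end{note}

\section{Proof of Proposition \ref{exception}}\label{fano}

The example rests on the well-known fact that the incidence graph of
$\PG(2,2)$, the Heawood graph, contains two disjoint hexagons. Take the
integers modulo $7$ as the points of $\PG(2,2)$ and the sets $\{i,i+1,i+3\}$
as its lines. The following triangles have no common vertex and no common
side:
\[
\begin{array}{lll}
T_1: & \mbox{vertices } 0,1,2, &
\mbox{sides } \{0,1,3\},\ \{1,2,4\},\ \{6,0,2\};\\
T_2: & \mbox{vertices } 3,4,5, &
\mbox{sides } \{3,4,6\},\ \{4,5,0\},\ \{2,3,5\}.
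\end{array}
\]
Let $\cK_i$ be the set of the six flags made of a vertex and a side of $T_i$.
A line of $\Gamma$ consists of the three flags on a given point or line $e$ of
$\PG(2,2)$. It has two flags in $\cK_i$ if $e$ is a vertex or a side of $T_i$,
and none otherwise. So every line of $\Gamma$ has $0$ or $2$ flags in $\cK_1$,
and also $0$ or $2$ flags in $\cK_1\cup\cK_2$. The complements of
$\cK_1\cup\cK_2$ and of $\cK_1$ are therefore hyperplanes of $\Gamma$. They
have $9$ and $15$ flags respectively, and the first is contained in the
second. \hfill $\Box$

\end{document}
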